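\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathsf{p}}

\title{Sharp convergence rates of finite difference methods\\ for hyperbolic systems in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable finite difference method for a first order hyperbolic system is expected to converge at the rate $p+1$ if its boundary stencils have order $p$. We determine how far this rule holds for summation--by--parts methods applied to smooth solutions of linear and nonlinear symmetrizable systems, on multi--block grids with edges and corners in any dimension. No determinant condition is needed. For noncharacteristic boundaries and interfaces the error is $\mathcal O(h^{p+1}|\log h|^{1/2})$, and the logarithm cannot in general be removed. If the boundary matrix degenerates to order $k\ge1$, the rate is at least $p+(k+2)/(2k+2)$, and this value is attained for every $k$. At a characteristic boundary the rate can be $p+1/2$, and we prove that this happens for standard discretizations of the Euler equations with a solid wall. Finally, we give a correction of the boundary stencils, conservative for $p\geq2$, that restores the exponent $p+1$ in all these cases. With artificial dissipation the corrected scheme has the error $\mathcal O(h^{p+1})$.
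\end{abstract}

\section{Introduction}
High order finite difference methods for waves and compressible flow are made stable by boundary stencils of low order. A summation--by--parts (SBP) operator with a diagonal norm \cite{KS,Strand} has order $2p$ in the interior, but only order $p$ next to boundaries and block interfaces. The accuracy of a computation is therefore decided by the \emph{gain in convergence}, the amount by which the convergence rate exceeds $p$. For first order hyperbolic systems it is customary to count on a gain of one order.

The energy method applies to very general problems, but its direct use yields only half an order. The full order goes back to Gustafsson \cite{G75,G81}, who used normal mode analysis in one space dimension under a determinant condition. See \cite{JW} for a recent analysis of this kind, and \cite{Mi} for a convergence theory of dissipative schemes that also rests on a determinant condition. Sv\"ard and Nordstr\"om \cite{SN19} work instead with energy stability and conditions on nullspaces, for constant coefficients. In \cite{SN21} they include interfaces and briefly indicate an extension to several dimensions. Wang, Nissen and Kreiss \cite{WNK} analyze the second order wave equation in two dimensions by diagonalizing the tangential operator, and show that corners call for an analysis of their own.

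Practical computations combine corners with variable coefficients or nonlinearity. In addition, the matrix multiplying the normal derivative is often singular: on walls, at sonic points, and wherever a flow is tangent to a block interface. Much less is known in this situation. For entropy conservative discretizations of periodic nonlinear problems, Ranocha \cite{Ra}, extending \cite{WDZ}, proves the rate $p$ for a general class of SBP operators. There is also evidence against a universal gain of one order. O'Reilly and Petersson \cite{OP} observe the rate $p+1/2$ for acoustics on staggered curvilinear grids, and trace it to a characteristic variable of zero speed.

In this paper, we find the gain for symmetrizable systems on conforming multi--block grids, with any penalty terms that satisfy the usual energy inequality. The leading truncation error at a face of a block is proportional to a vector $g$. What matters is how singular the solution $b$ of $A_nb=g$ is, where $A_n$ is the boundary matrix.
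\begin{itemize}
\item If $b$ is Lipschitz continuous, one order is gained, up to a factor $|\log h|^{1/2}$. If $b$ has a pole of order $k$, the gain is at least $(k+2)/(2k+2)$ (Theorem \ref{T1}). There are problems that attain these bounds (Theorems \ref{T5} and \ref{T6}).
\item If $g$ is not in the range of $A_n$, only half an order is gained. This occurs for the Euler equations at a wall, in divergence form as well as in entropy conservative form (Theorem \ref{T4}).
\item An explicit correction of the boundary stencils makes $b$ smooth for every problem, and so recovers the full order (Theorem \ref{T2}). Dissipation then removes the logarithm (Theorem \ref{T3}).
\end{itemize}

The analysis writes the truncation error, up to a small remainder, as the difference operator applied to a small grid function. This device is classical \cite[Section I.5]{HV}, and discrete boundary layer correctors are used in \cite{BC}. The nonlinearity is handled by linearization, following Strang \cite{Strang}. The new ingredient is a corrector that vanishes on all faces of a block and whose depth shrinks towards edges and degenerate points. It is invisible to the penalty terms, so each face can be treated alone, however the blocks are joined.

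Section \ref{S2} contains the accuracy analysis and the corrected stencils. In Section \ref{S3} we verify the assumptions for standard operators and penalty terms. Lower bounds are proved in Section \ref{S4}, and Section \ref{S5} concludes the paper.

\section{Accuracy analysis for hyperbolic systems}\label{S2}
The domain consists of finitely many blocks, each mapped smoothly to $[0,1]^d$, $d\ge2$. To cover the common discretizations at once, we write the system on each block as
\begin{equation}\label{pde}
U_t+\sum_{j=1}^d\frac{\partial}{\partial x_j'}F_j\big(x,x',U(x),U(x')\big)\Big|_{x'=x}=s(x,U),\qquad 0\le t\le t_f .
\end{equation}
For a conservation law with fluxes $f_j$, the choice $F_j(x,x',u,u')=f_j(x',u')$ leads to the divergence form. Twice a symmetric and consistent two--point flux leads to split forms and entropy conservative schemes \cite{FC}. The choice $F_j=a_j(x,u)u'$ leads to the quasilinear form. The exact metric coefficients are included in $F_j$. The functions $F_j$ and $s$ are smooth and may depend on $t$, and $U$ is assumed smooth on each closed block. The principal coefficients are
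\[
A_j(x,t)=\partial_{u'}F_j\big(x,x,U(x),U(x)\big),
\]
and $A_n=\pm A_j$ is the coefficient in the outward direction on a face.

We use the grid spacing $h=1/N$ and an SBP operator
\[
D=H^{-1}Q,\qquad H=h\,\mathrm{diag}(\omega_0,\dots,\omega_N)>0,\qquad Q+Q^T=\mathrm{diag}(-1,0,\dots,0,1).
\]
Rows $r,\dots,N-r$ hold the standard central stencil of order $2p$ and have $\omega_i=1$. The first $r$ rows are exact for polynomials of degree $p\ge 1$, with $\omega_i$ and the entries of $hD$ independent of $N$. The last $r$ rows follow by reflection. With $m=r+p$ we have $D_{il}=0$ for $|i-l|>m$. Let $D_j$ denote $D$ acting in direction $j$. The semi--discretization is
\begin{equation}\label{scheme}
u_t(x)+\sum_{j=1}^d\sum_{x'}(D_j)_{xx'}F_j\big(x,x',u(x),u(x')\big)=s(x,u(x))+P(u)(x),
\end{equation}
with $u=U$ at $t=0$. The penalty term $P$ imposes all boundary and interface conditions. We assume throughout that either the scheme is linear, meaning that $F_j$, $s$ and $P$ are affine in the unknowns, or that
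\begin{equation}\label{pd}
2p\ge d+1 .
\end{equation}
In two and three dimensions \eqref{pd} means $p\ge2$.

The inner product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ are defined by tensor products of $H$, summed over the blocks. The corresponding quadratures on the faces, summed over all faces of all blocks, define $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\partial$. The letter $K$ stands for positive constants independent of $h$, and $h$ is always sufficiently small. Note that $h\|v\|_\partial^2\le K\|v\|^2$ and $\|v\|_\infty\le Kh^{-d/2}\|v\|$. Our first assumption is energy stability for perturbations of $U$.

\begin{assumption}\label{A1}
On each block there is a smooth symmetric positive definite matrix $S(x,t)$ such that all $SA_j$ are symmetric. The term $P(u)$ is continuous in $t$ and locally Lipschitz in $u$. It is supported on the faces, depends only on the values of $u$ on the faces, and satisfies $P(U)=0$ and
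\begin{equation}\label{stab}
2(Se,P(U+e))-\langle Se,A_ne\rangle\le Kh\|e\|_\partial^2\qquad\text{if }\|e\|_\infty\le h .
\end{equation}
\end{assumption}

Let $\DD$ be the operator $hD$ on the half--line $i=0,1,2,\dots$. Its leading truncation error is the sequence
\[
c=\frac{\DD(i^{p+1})}{(p+1)!}-\frac{i^p}{p!},
\]
which vanishes for $i\ge r$. We suppose that $c\ne0$, so that the boundary order is exactly $p$. Our second assumption concerns only this one dimensional operator.

\begin{assumption}\label{A2}
The only square summable solution of $\DD z=0$ is $z=0$.
\end{assumption}

Both assumptions are verified for standard schemes in Section \ref{S3}.

\begin{lemma}\label{L1}
Under Assumption \ref{A2} there is a bounded sequence $\varphi$ with $\DD\varphi=c$ and $\varphi_0=0$. Independently of that assumption, $\sum_i\omega_ic_i=0$ if $p\ge2$.
\end{lemma}

Lemma \ref{L1} is proved in Appendix \ref{AppA}. In general $\varphi$ does not decay, but contains the oscillation $(-1)^i$.

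\subsection{The error equation}
Let $e=u-U$ and $\|e\|_\infty\le h$. For $x'$ in the stencil of $x$, replacing $U$ by $u$ changes $F_j$ by
\[
\partial_uF_j\big(x,x,U(x),U(x)\big)e(x)+A_j(x)e(x')+\mathcal O(h)\big(|e(x)|+|e(x')|\big).
\]
The first term is independent of $x'$ and is annihilated by $D_j$. Hence
\begin{equation}\label{err}
Le:=e_t+\sum_jA_jD_je=P(U+e)+R(e)-\tau,\qquad \|R(e)\|\le K\|e\|,
\end{equation}
where $\tau$ is the residual of $U$ in \eqref{scheme}. For a linear scheme, \eqref{stab} and \eqref{err} hold for all $e$ by homogeneity.

When we discuss a face $\Gamma$, we permute and reflect the coordinates so that $\Gamma$ is $x_1=0$, and we write $x=(x_1,y)$. Taylor expansion gives, uniformly on the grid,
\begin{equation}\label{trunc}
\tau=\sum_\Gamma\tau_\Gamma+\mathcal O(h^{p+1}),\qquad \tau_\Gamma(ih,y,t)=h^pc_i\,g(y,t),
\end{equation}
where
\[
g(y,t)=\frac{\partial^{p+1}}{\partial\xi^{p+1}}F_1\big((0,y),(\xi,y),U(0,y),U(\xi,y)\big)\Big|_{\xi=0}.
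\]

\begin{definition}\label{D1}
Let $k\geq0$ be an integer. The face $\Gamma$ has \emph{index $k$} if there is a Lipschitz function $\rho\ge0$ on $\Gamma\times[0,t_f]$ with
\begin{equation}\label{meas}
\mathrm{meas}\{\rho\le\delta\}\le K\delta\qquad\text{for all }\delta>0,
\end{equation}
and a locally Lipschitz function $b$ on $\{\rho>0\}$ with
\begin{equation}\label{index}
A_1(0,y,t)\,b=g,\qquad |b|\le K\rho^{-k},\qquad|\nabla_{y,t}b|\le K\rho^{-k-1}.
\end{equation}
The face is \emph{regular} if this holds with $\rho\equiv1$.
\end{definition}

A regular face has index $0$, and index $k$ implies index $k+1$. A noncharacteristic face, on which $A_n$ is invertible, is regular. If the smallest singular value $\rho$ of $A_n$ satisfies \eqref{meas}, then $b=A_1^{-1}g$ shows that the face has index $1$. Our main estimate is the following.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let every face have index $k$. Then the solution of \eqref{scheme} exists on $[0,t_f]$, and
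\begin{equation}\label{main}
\max_{0\le t\le t_f}\|u-U\|\le
\begin{cases}
Kh^{p+1}|\log h|^{1/2},&k=0,\\[2pt]
Kh^{p+\frac{k+2}{2k+2}},&k\ge1.
\end{cases}
\end{equation}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Background: the energy method with a corrector}
\begin{lemma}\label{L2}
Let Assumption \ref{A1} hold. Let the grid function $w$ be Lipschitz in $t$ and vanish on all faces, and put
\[
E=\max_t\|w\|+\Big(\int_0^{t_f}\|\tau+Lw\|^2dt\Big)^{1/2}.
\]
If the scheme is linear, or if $E=o(h^{1+d/2})$, then $u$ exists on $[0,t_f]$ and $\max_t\|e\|\le KE$.
\end{lemma}

\begin{proof}
As long as \eqref{err} is valid, $\eps=e-w$ satisfies $L\eps=P(U+e)+R(e)-(\tau+Lw)$. The commutator of $D_j$ with the smooth symmetric matrix $SA_j$ is bounded uniformly in $h$. Summation by parts therefore gives
\begin{equation}\label{energy}
\frac{d}{dt}(S\eps,\eps)\le 2(S\eps,P(U+e))-\langle S\eps,A_n\eps\rangle-2(S\eps,\tau+Lw)+K\|\eps\|^2+K\|w\|^2 .
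\end{equation}
Since $\eps=e$ on the faces, the first two terms together are at most $K\|\eps\|^2$ by \eqref{stab}. Gronwall's inequality and $\eps(0)=-w(0)$ give $\|e\|\le KE$. In the nonlinear case this implies $\|e\|_\infty\le Kh^{-d/2}E\le h/2$. Thus $\|e\|_\infty$ never reaches $h$, and the solution continues to $t_f$.
\end{proof}

The choice $w=0$ has $E=\mathcal O(h^{p+1/2})$, which is the familiar gain of half an order.

\subsection{Accuracy analysis near edges and degenerate points}
Fix a face of index $k$. Replacing $\rho$ by a small multiple of $\min(\rho,\mathrm{dist}(y,\partial\Gamma))$ preserves \eqref{meas} and \eqref{index}. We may thus assume that $\rho\le1/4$, that $\rho$ has Lipschitz constant at most one, and that $\rho=0$ for $y\in\partial\Gamma$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. We define
\begin{equation}\label{corr}
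\ell=\rho^{k+1},\qquad\theta=\chi\Big(\frac{x_1+4mh}{\ell(y,t)}\Big),\qquad w_\Gamma=-h^{p+1}\varphi_i\,\theta\,b\quad\text{at }x_1=ih,
\end{equation}
where $\theta$ and $\theta b$ are zero when $\rho=0$. The function $w_\Gamma$ vanishes on $\Gamma$ because $\varphi_0=0$, and on the other faces because $\theta=0$ there. We extend it by zero to the other blocks.

\subsubsection{Estimates of the residual}
\begin{lemma}\label{L3}
The residual $\tau_\Gamma+Lw_\Gamma$ vanishes unless $x_1\le K(\ell+h)$, and for almost every $t$
\[
|\tau_\Gamma+Lw_\Gamma|\le\frac{Kh^{p+1}}{\ell+h}.
\]
\end{lemma}

\begin{proof}
On the support of $\theta$ we have $x_1+4mh\le\ell\le\rho$, $|\partial_{x_1}\theta|\le K/\ell$ and $|\nabla_{y,t}\theta|\le K/\rho$. By \eqref{index}, $\theta b$ is Lipschitz and
\begin{equation}\label{grad}
|\nabla_{y,t}(\theta b)|\le K/\ell .
\end{equation}
This takes care of $\partial_tw_\Gamma$.

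Let $j\ge2$. If $D_jw_\Gamma\neq0$ at $(x_1,y)$, then the stencil contains a point $(x_1,y')$ with $x_1+4mh\le\ell(y')\le\rho(y')$. The segment spanned by the stencil lies within $2mh$ of that point, so $\rho(y')/2\le\rho\le3\rho(y')/2$ on it. It follows that $x_1+h\le K\ell(y)$. Since $D_j$ annihilates constants, \eqref{grad} gives $|D_jw_\Gamma|\le Kh^{p+1}/\ell(y)$.

In the normal direction we have
\[
D_1(\varphi\theta)_i=h^{-1}\theta_ic_i+h^{-1}\sum_l\DD_{il}\varphi_l(\theta_l-\theta_i)=h^{-1}\theta_ic_i+\mathcal O(1/\ell),
\]
and both terms vanish unless $x_1+h\le K\ell$. Moreover, $A_1(x_1,y,t)b=g+\mathcal O(x_1\rho^{-k})$. This vector is bounded when $x_1\le K\ell$, and it equals $g+\mathcal O(h/\ell)$ when $c_i\ne0$. Hence
\[
\tau_\Gamma+A_1D_1w_\Gamma=h^p(1-\theta_i)c_i\,g+\mathcal O(h^{p+1}/\ell),
\]
where the last term occurs only for $x_1+h\le K\ell$. The first term vanishes unless $x_1\le mh$ and $\ell\le10mh$, and in that case $h^p\le Kh^{p+1}/(\ell+h)$.
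\end{proof}

\subsubsection{Final estimates}
\begin{proof}[Proof of Theorem \ref{T1}]
We square the bound in Lemma \ref{L3} and sum first over $x_1$. Since $\ell+h$ varies by at most a constant factor over a grid cell of $\Gamma$, the remaining sum is bounded by an integral. Let $\delta=h^{1/(k+1)}$. Dividing $\Gamma\times[0,t_f]$ into the sets $\rho\le\delta$ and $2^{\nu-1}\delta<\rho\le2^\nu\delta$, and using \eqref{meas}, we get
\[
\int_0^{t_f}\|\tau_\Gamma+Lw_\Gamma\|^2dt\le Kh^{2p+2}\int_0^{t_f}\!\!\int_\Gamma\frac{dy\,dt}{\rho^{k+1}+h}\le Kh^{2p+2}\sum_{\nu\ge0,\ 2^\nu\delta\le1}(2^\nu\delta)^{-k}.
\]
The last sum is at most $K|\log h|$ if $k=0$, and at most $K\delta^{-k}$ if $k\ge1$. On the support of $w_\Gamma$ we have $x_1\le\rho^{k+1}$ and $\rho\ge\delta$, so that
\[
\|w_\Gamma\|^2\le Kh^{2p+2}\max_{\delta\le\rho\le1}\rho^{1-k}\le Kh^{2p+2}\delta^{-k}.
\]
Take $w=\sum_\Gamma w_\Gamma$ in Lemma \ref{L2}. By \eqref{trunc}, $E$ is bounded by the right--hand side of \eqref{main}. This is $o(h^{p+1/2})$, and hence $o(h^{1+d/2})$ under \eqref{pd}.
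\end{proof}

\subsection{A corrected boundary stencil}
For the quasilinear form we have $g=A_1\partial_{x_1}^{p+1}U$, so every face is regular even if $A_n$ is singular. That form is not conservative. However, its good property can be transferred to any scheme of the type \eqref{scheme}. For a face $\Gamma$, write $x^l=(lh,y)$ and $u^l=u(x^l)$. We add
\begin{equation}\label{fix}
\frac{c_i}{h}\sum_{l=0}^{p+1}(-1)^{p+1-l}\binom{p+1}{l}\Big[F_1(x^0,x^l,u^0,u^l)-\partial_{u'}F_1(x^0,x^0,u^0,u^0)\,u^l\Big]
\end{equation}
to the right--hand side of \eqref{scheme} at the points $x^i$, $0\le i<r$. Doing so for all faces gives the \emph{corrected scheme}.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold. Without any further condition on $A_n$, the corrected scheme has only regular faces and satisfies
\[
\max_{0\le t\le t_f}\|u-U\|\le Kh^{p+1}|\log h|^{1/2}.
\]
If $p\ge2$, the quadrature of \eqref{fix} along each grid line normal to $\Gamma$ is zero, so a scheme that conserves $u$ remains conservative.
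\end{theorem}

\begin{proof}
Let $\|u-U\|_\infty\le h$, and regard the bracket in \eqref{fix} as a function of two independent states $u^0$ and $u^l$. Its derivative with respect to $u^l$ is $\mathcal O(h)$. Its derivative with respect to $u^0$ is independent of $l$ up to $\mathcal O(h)$, and the weights in the sum add up to zero. The change of \eqref{fix} when $U$ is replaced by $u$ can therefore be included in $R(e)$, and \eqref{err} remains valid.

For $u=U$ the sum is an undivided difference of order $p+1$ of a smooth function. Thus \eqref{fix} equals $h^pc_i(g-A_1\partial_{x_1}^{p+1}U)+\mathcal O(h^{p+1})$, and \eqref{trunc} holds with $g$ replaced by $A_1b$, where $b=\partial_{x_1}^{p+1}U(0,y,t)$. The proof of Theorem \ref{T1} uses the scheme only through \eqref{err} and \eqref{trunc}, so it applies with $k=0$. The last statement is the identity $\sum\omega_ic_i=0$.
\end{proof}

\subsection{Accuracy analysis for dissipative schemes}
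Two kinds of dissipation remove the logarithm. The first is a penalty term that controls perturbed data, in the sense that
\begin{equation}\label{strong}
2(S\eps,P(U+\eps+w))-\langle S\eps,A_n\eps\rangle\le Kh\|\eps\|_\partial^2+K\|w\|_\partial^2\qquad\text{if }\|\eps+w\|_\infty\le h .
\end{equation}
The second is artificial dissipation. Let $\Delta$ be the $(N+1-q)\times(N+1)$ matrix of undivided differences of order $q$. Let $\mathcal A$ be a fixed positive multiple of the sum of $H^{-1}\Delta^T\Delta$ over the $d$ directions.

\begin{theorem}\label{T3}
Let Assumption \ref{A1} hold. Consider either the corrected scheme, or \eqref{scheme} with all faces regular. Then $\max_t\|u-U\|\le Kh^{p+1}$ in each of the following cases.
\begin{itemize}
\item[(a)] Assumption \ref{A2} and \eqref{strong} hold.
\item[(b)] $p\ge2$, $q\ge p+2$, and $-\mathcal Au$ is added to the right--hand side of the scheme.
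\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $w_\Gamma=-h^{p+1}\varphi_i\chi(2x_1)b$ and $w=\sum_\Gamma w_\Gamma$. Since $b$ is Lipschitz, both $w$ and $\tau+Lw$ are $\mathcal O(h^{p+1})$ at every grid point. Inequality \eqref{energy} does not require $w$ to vanish on the faces. We bound its first two terms by \eqref{strong} and conclude as in Lemma \ref{L2}.

(b) Let $\tilde\varphi$ be finitely supported in $i\ge m$, and let $v$ be a polynomial. Then $\sum\omega_iv_i(\DD\tilde\varphi)_i=-\sum\tilde\varphi_i(\DD_0v)_i$, where $\DD_0$ is the interior stencil. The only polynomials annihilated by $\DD_0$ are the constants, and $\sum\omega_ic_i=0$. We can therefore choose $\tilde\varphi$ so that $\omega_i(c-\DD\tilde\varphi)_i$ is orthogonal to all polynomials of degree less than $q$. This sequence then equals $\Delta^T\mu$ for a finitely supported $\mu$.

Take $w_\Gamma=-h^{p+1}\tilde\varphi_ib$, reset to zero for $y\in\partial\Gamma$, and $w=\sum_\Gamma w_\Gamma$. Then $w$ vanishes on all faces. The resetting changes $Lw$ by $\mathcal O(h^p)$ on a set of measure $\mathcal O(h^2)$. Hence $\tau+Lw$ equals $\sum_\Gamma h^p(c-\DD\tilde\varphi)_i\,g$ plus a term of norm $\mathcal O(h^{p+1})$. With the seminorm $[v]^2=(v,\mathcal Av)$ it follows that
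\[
|(S\eps,\tau+Lw)|\le Kh^{p+1}\big([S\eps]+\|\eps\|\big).
\]
Commuting $S$ with $\Delta$ produces coefficients of size $\mathcal O(h)$. Consequently
\[
[S\eps]\le K[\eps]+K\|\eps\|,\qquad(S\eps,\mathcal A\eps)\ge K^{-1}[\eps]^2-K\|\eps\|^2 .
\]
We also have $[U]\le Kh^{q-1/2}$ and $[w]\le Kh^{p+1}$. The dissipation adds $-2(S\eps,\mathcal A(\eps+U+w))$ to the right--hand side of \eqref{energy}. Young's inequality now gives $\frac{d}{dt}(S\eps,\eps)\le K\|\eps\|^2+Kh^{2p+2}$, and we conclude as before.
\end{proof}

\section{Summation--by--parts finite difference methods}\label{S3}
\subsection{The classical operators}
The diagonal norm operators of interior order 2, 4, 6 and 8 in \cite{Strand} have at most $2p$ boundary rows. Their entries are rational whenever the free parameters are. The following lemma, proved in Appendix \ref{AppB}, covers all of them.

\begin{lemma}\label{L4}
If $p\le4$, $r\le2p$ and the entries of $\DD$ are rational, then Assumption \ref{A2} holds.
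\end{lemma}

\subsection{Boundary and interface conditions}
Consider a conservation law with a strictly convex entropy, and let $S$ be the Hessian of the entropy at $U$, weighted by the Jacobian of the grid. In the simultaneous approximation term method \cite{CGA}, each face contributes $(h\omega_0)^{-1}(f_n(u)-\hat f)$ to $P$. Here $f_n$ is the outward flux and $\hat f$ is a numerical flux.

\subsubsection{Interfaces and open boundaries}
Let $u^+=U+e^+$ be the state on the other side of the face. The usual numerical fluxes satisfy
\[
f_n(u)-\hat f=\tfrac12(A_n-B)(e-e^+)+\mathcal O(|e|^2+|e^+|^2),
\]
where $SB$ is symmetric positive semi--definite. We have $B=0$ for central and entropy conservative fluxes and $B=|A_n|$ for the upwind flux. For the Lax--Friedrichs flux, $B$ is the identity times a bound on the wave speeds.

Across an interface $SA_n$ changes sign and $SB$ does not. The two sides together contribute $-(e-e^+)^TSB(e-e^+)$ and cubic terms to the left--hand side of \eqref{stab}, so \eqref{stab} holds. At an open boundary with exact data we have $e^+=0$, and the contribution is $-e^TSBe$ plus cubic terms. The corresponding quadratic contribution to \eqref{strong} is $-\eps^TSB\eps-\eps^TS(B-A_n)w$. For the upwind and Lax--Friedrichs fluxes we have $0\le S(B-A_n)\le2SB$, so this is at most $K|w|^2$. Thus \eqref{strong} holds on a single block with such boundaries.

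\subsubsection{Solid walls}
For the Euler equations of an ideal gas, denote the density, velocity, total energy and pressure by $\varrho$, $v$, $\mathcal E$ and $\pr$, and the ratio of specific heats by $\gamma$. The wall flux is $\hat f=(0,\pr n,0)$, so that $f_n(u)-\hat f=v_n\,(\varrho,\varrho v,\mathcal E+\pr)$. Let primes denote linearized perturbations. Up to a positive factor, $e^TSe$ is $\pr'^2/(\gamma\pr)+\varrho|v'|^2$ plus a multiple of the squared perturbation of the specific entropy. The vector $(\varrho,\varrho v,\mathcal E+\pr)$ is the isentropic perturbation with $v'=0$ and $\pr'=\gamma\pr$. Since $v_n=0$ for the exact solution, the two terms in \eqref{stab} have the same quadratic part, namely that factor times $2\pr'v_n'$. They cancel, and \eqref{stab} holds.

\subsection{Convergence rates for the Euler equations}
The eigenvalues of $A_n$ are, up to a metric factor, $v_n$ and $v_n\pm(\gamma\pr/\varrho)^{1/2}$. If each of them has a nonzero gradient in $(y,t)$ wherever it vanishes, then the smallest singular value of $A_n$ satisfies \eqref{meas}, and the face has index 1. We speak of transversal crossings in this case. Table \ref{tab} collects our results. The entry for walls is proved in Section \ref{S41}.

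\begin{table}[ht]
\centering
\caption{Convergence rates for the two dimensional Euler equations with $p\ge2$, according to the worst face present. An asterisk indicates a factor $|\log h|^{1/2}$ in the bound.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\hline
Face&Standard&Corrected&Corrected, with dissipation\\
\hline
Noncharacteristic&$\geq(p+1)^*$&$\geq(p+1)^*$&$\geq p+1$\\
Transversal crossings&$\ge p+3/4$&$\geq(p+1)^*$&$\geq p+1$\\
Solid wall&$p+1/2$ in general&$\geq(p+1)^*$&$\geq p+1$\\
\hline
\end{tabular}
\end{table}

\section{Sharpness of the estimates}\label{S4}
In this section we consider \eqref{scheme} without correction or artificial dissipation. Each lower bound is obtained by testing the error equation with an approximate solution of the adjoint equation.

\subsection{A characteristic boundary}\label{S41}
\begin{theorem}\label{T4}
Let $p\ge2$ and let Assumption \ref{A1} hold. Suppose that on a nonempty open subset of $\Gamma\times(0,t_f)$ there is a smooth vector function $\zeta$ with $\zeta^TA_n=0$ and $\zeta^Tg\ne0$. Then $\sup_t\|u-U\|\ge h^{p+1/2}/K$.
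\end{theorem}

\begin{proof}
If the scheme is nonlinear and $\|e\|_\infty$ reaches $h$, then $\|e\|\ge h^{1+d/2}/K$ at that time, and \eqref{pd} gives the result. We may thus use \eqref{err} on $[0,t_f]$. After multiplication by a scalar cutoff, $\zeta$ has compact support in the interior of $\Gamma\times(0,t_f)$, and $\zeta^Tg$ is nonnegative and not identically zero.

Since $c\ne0$ and $\sum\omega_ic_i=0$, there is an $l\ge1$ with $c_l\ne0$. Let $\psi=\zeta(y,t)$ on the grid plane $x_1=lh$, and $\psi=0$ elsewhere. Then $(\psi,P(u))=0$. The grid functions $\psi$, $\psi_t$, $h^{-1}A_1^T\psi$ and $D_j(A_j^T\psi)$, $j\ge2$, are bounded and supported on one plane, so their norms are $\mathcal O(h^{1/2})$. We test \eqref{err} with $\psi$, integrate by parts in $t$, sum by parts in $y$, and use $\|D_1e\|\le K\|e\|/h$. This yields
\[
\Big|\int_0^{t_f}(\psi,\tau)\,dt\Big|\le Kh^{1/2}\sup_t\|e\|.
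\]
By \eqref{trunc}, the integral equals $h^{p+1}\big(\omega_lc_l\iint\zeta^Tg\,dy\,dt+o(1)\big)$.
\end{proof}

As an example, the two dimensional Euler equations have the solution
\[
\varrho=\frac1{1+t},\qquad v_1=\frac{x_1}{1+t},\qquad v_2=\Big(\frac{x_1}{1+t}\Big)^p,\qquad\pr=(1+t)^{-\gamma}.
\]
We place a wall at $x_1=0$ and open boundaries on the other sides of the unit square. The flux $\varrho v_1v_2$ of tangential momentum has zero derivative with respect to the state where $v_1=v_2=0$. Hence $\zeta=(0,0,1,0)^T$ satisfies $\zeta^TA_n=0$ on the wall. For the divergence form,
\[
\zeta^Tg=(p+1)!\,(1+t)^{-p-2}\ne0 .
\]
In a kinetic energy preserving two--point flux \cite{Ja}, the flux of tangential momentum is the mass flux times the arithmetic mean of $v_2$. This class contains entropy conservative fluxes \cite{Ch}. For all such fluxes $\zeta^Tg$ is half of the value above. By Theorem \ref{T4}, and Lemma \ref{L2} with $w=0$, these schemes converge at exactly the rate $p+1/2$ for every $p\ge2$.

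\subsection{A degenerate point on an interface}
Consider on the unit square, with coordinates $(x,y)$, the system
\begin{equation}\label{model}
\partial_tU_1+\partial_yU_2+\ii\,\partial_x(aU_2)=0,\qquad\partial_tU_2+\partial_yU_1-\ii\,\partial_x(aU_1)=s,
\end{equation}
where $a(x,y)$ is real. The coefficient matrices are Hermitian, so this is a real symmetric system of four equations. We impose periodicity in $x$ through an interface with the central flux, and prescribe $U_1$ at $y=0,1$. With the unit vectors $\mathbf e_i$, the interface coupling replaces $D_x$ by the skew--adjoint operator
\[
\tilde D=H^{-1}\big(Q+\tfrac12(\mathbf e_0+\mathbf e_N)(\mathbf e_0-\mathbf e_N)^T\big).
\]
The scheme is
\begin{equation}\label{mscheme}
\begin{aligned}
\partial_tu_1+D_yu_2+\ii\tilde D(au_2)&=0,\\
\partial_tu_2+D_yu_1-\ii\tilde D(au_1)&=s+H_y^{-1}(Q_y+Q_y^T)(u_1-U_1).
\end{aligned}
\end{equation}
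Assumption \ref{A1} holds with $S=I$, since the left--hand side of \eqref{stab} is zero.

We take $U_2=0$, a periodic $U_1=U_1(x)$, and $s=-\ii\partial_x(aU_1)$. The second component of the error then satisfies
\[
\partial_te_2=Z^*e_1-\tau_2,\qquad Z=D_y+\ii a\tilde D,\qquad\tau_2=-\ii(D_x-\partial_x)(aU_1),
\]
where $Z^*$ is the adjoint with respect to $(\cdot,\cdot)$. For every time independent $\psi$ it follows that
\begin{equation}\label{dual}
t_f|(\psi,\tau_2)|\le\big(\|\psi\|+t_f\|Z\psi\|\big)\max_t\|e\|.
\end{equation}
In both examples below, $\partial_x^{p+1}(aU_1)$ equals the constant $g_0=(p+1)!\,(2\pi)^{p+1}$ at $x=0,1$. Therefore
\begin{equation}\label{tau2}
\tau_2=-\ii g_0h^p\tilde c+\mathcal O(h^{p+1}),
\end{equation}
where $\tilde c_i=c_i$ and $\tilde c_{N-i}=(-1)^pc_i$ for $i<r$, and the other entries are zero.

\begin{theorem}\label{T5}
Let $k\ge1$ and let Assumption \ref{A2} hold. In \eqref{model}, take
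\[
a=(y-y_*)^k+\sin2\pi x,\qquad U_1=\sin^p2\pi x,
\]
where $y_*=0$, or where $k$ is odd and $y_*=1/2$. Then all faces have index $k$, and
\[
K^{-1}h^{p+\frac{k+2}{2k+2}}\le\max_t\|u-U\|\le Kh^{p+\frac{k+2}{2k+2}}.
\]
\end{theorem}

The test function in the proof is a discrete version of the concentrated null solutions of the Mizohata operator $\partial_y+\ii y^k\partial_x$ \cite{Miz}. As in \cite{WNK}, we diagonalize the difference operator in one direction.

\begin{proof}
The faces $y=0,1$ are noncharacteristic. On $x=0,1$ the matrix $A_n$ is $(y-y_*)^k$ times a constant unitary matrix, so Definition \ref{D1} holds with $\rho=|y-y_*|$. Theorem \ref{T1} gives the upper bound.

For vectors in the $x$--direction we use the inner product $(v,z)_\omega=\sum\omega_i\bar v_iz_i$, with norm $|\cdot|_\omega$. The operator $\Lambda=\ii h\tilde D$ is self--adjoint, and its norm is bounded by a constant $\lambda_1$. For large $N$, the numbers $|\tilde c|_\omega$ and $|\Lambda\tilde c|_\omega$ do not depend on $N$. The latter is positive. Indeed, if $\tilde D\tilde c=0$, then the inner product of this equation with $c$ gives $c_0\tilde c_N=0$. Hence $c_0=\tilde c_N=0$ and $\DD c=0$, against Assumption \ref{A2}.

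Complex conjugation fixes $\tilde c$ and changes the sign of $\Lambda$, so the spectral measure of $\tilde c$ is even. Its total mass and its second moment are fixed positive numbers. Consequently it has mass at least $1/K$ on $[\lambda_0,\lambda_1]$, for some $\lambda_0>0$ independent of $N$. Choose $G\in C_c^\infty(0,\infty)$ with $G\ge0$ and $G=1$ on that interval, and put
\[
\delta=h^{1/(k+1)},\qquad\eta=\frac{y-y_*}{\delta},\qquad\psi(y)=G(\Lambda)\exp\Big(-\frac{\eta^{k+1}\Lambda}{k+1}\Big)\tilde c .
\]
Since $\eta^{k+1}=|\eta|^{k+1}$ for $0\le y\le1$, we have $|\partial_y^j\psi|_\omega\le K\delta^{-j}e^{-|\eta|}$ for $0\le j\le p+1$. In particular, $\|\psi\|\le K(h\delta)^{1/2}$.

By construction $\partial_y\psi+h^{-1}(y-y_*)^k\Lambda\psi=0$, and thus
\[
Z\psi=(D_y-\partial_y)\psi+X\Lambda\psi,\qquad X=h^{-1}\sin2\pi x .
\]
The first term is bounded in $|\cdot|_\omega$ by $Kh^p\delta^{-p-1}e^{-|\eta|}\le Ke^{-|\eta|}$, because $\delta\ge h^{1/2}$ and $p\geq1$. For the second term, note that $|X\tilde c|_\omega\le K$. The values of $X$ at two points coupled by $\Lambda$ differ by $\mathcal O(1)$, so the commutator $[X,\Lambda]$ is bounded. Hence $[X,e^{\ii\xi\Lambda}]$ has norm at most $K|\xi|$ for real $\xi$. Write $\Lambda\psi=G_\eta(\Lambda)\tilde c$, with $G_\eta(\lambda)=\lambda G(\lambda)\exp(-\eta^{k+1}\lambda/(k+1))$. Fourier inversion gives
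\[
|XG_\eta(\Lambda)\tilde c|_\omega\le K\int(1+|\xi|)\,|\hat G_\eta(\xi)|\,d\xi\le Ke^{-|\eta|}.
\]
Altogether, $\|Z\psi\|\le K(h\delta)^{1/2}$.

Finally, $(\psi(y),\tilde c)_\omega$ is nonnegative for all $y$, and it is at least $1/K$ for $|\eta|\le1$. From \eqref{tau2} we obtain
\[
|(\psi,\tau_2)|\ge K^{-1}h^{p+1}\delta-Kh^{p+1}(h\delta)^{1/2}.
\]
Since $h/\delta\to0$, \eqref{dual} gives $\max_t\|e\|\ge h^{p+1/2}\delta^{1/2}/K$, which is the lower bound.
\end{proof}

\subsection{The effect of a corner}
The logarithm in \eqref{main} occurs already for an energy conserving scheme with constant coefficients and noncharacteristic faces.

\begin{theorem}\label{T6}
In \eqref{model}, take $a=1$ and $U_1=\sin^22\pi x$, and use the standard operator with $p=r=1$. Then $\max_t\|u-U\|\ge h^2|\log h|^{1/2}/K$.
\end{theorem}

\begin{proof}
Here $\tilde c=(\mathbf e_0-\mathbf e_N)/2$, $h(\tilde Dv)_0=v_1-v_N$ and $h(\tilde Dv)_N=v_0-v_{N-1}$. Let $z_i=(-1)^i$ and $z_{N-i}=-(-1)^i$ for $0\le i<N/2$. Define $\psi=zf$, where
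\[
f(x,y)=\frac{\chi(4|x|)}{y+h^{1/3}-\ii x},\qquad|x|\le\tfrac12,
\]
is extended periodically in $x$. The second derivatives of $f$ are $\mathcal O(h^{-1})$. Taylor expansion therefore gives $Z\psi=z(f_y-\ii f_x)+\mathcal O(1)$ at every grid point, including those on the interface. The function $f_y-\ii f_x$ vanishes for $|x|\le1/8$ and is bounded elsewhere, so $\|Z\psi\|\le K$. Comparison with integrals gives $\|\psi\|^2\le K|\log h|$ and $(|\psi|,1)\le K$. Since $z_0=1$ and $z_N=-1$, \eqref{tau2} yields
\[
|(\psi,\tau_2)|\ge K^{-1}h^2\int_0^1\frac{dy}{y+h^{1/3}}-Kh^2 .
\]
The result follows from \eqref{dual}.
\end{proof}

\section{Conclusion}\label{S5}
We have determined the gain in convergence that SBP discretizations of symmetrizable hyperbolic systems guarantee on conforming multi--block grids. It is one order at regular faces, up to the square root of a logarithm. It is $(k+2)/(2k+2)$ at faces of index $k\geq1$, and half an order when the truncation error leaves the range of the boundary matrix. The loss at degenerate faces can be avoided, because the correction \eqref{fix} makes all faces regular.

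The analysis concerns smooth solutions and semi--discretizations with exact metric coefficients. Two questions are left open. First, the exponent in Theorem \ref{T1} is sharp for the class of problems of index $k$, but a particular problem may converge faster. We have not decided whether $p+3/4$ is attained at a transversal crossing for the Euler equations. Second, the correction keeps conservation and the energy estimate for the error, but in general not an exact entropy identity.

\appendix
\section{Proof of Lemma \ref{L1}}\label{AppA}
Let $\QQ=\mathrm{diag}(\omega_i)\DD$, so that $\QQ+\QQ^T=-\mathbf e_0\mathbf e_0^T$. The symbol of the interior stencil is \cite{Fo}
\[
\sigma(\kappa)=\sum_{l=1}^p\alpha_l(\kappa^l-\kappa^{-l})=\frac{\kappa-\kappa^{-1}}2\,\Pi_p(2-\kappa-\kappa^{-1}),\qquad\Pi_p(\xi)=\sum_{j=0}^{p-1}\frac{(j!)^2}{(2j+1)!}\xi^j .
\]
Since $\Pi_p>0$ on $[0,4]$, the only zeros on the unit circle are the simple zeros $\pm1$. For two sequences and large $M$, let
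\begin{equation}\label{flux}
\mathcal B_M(z,v)=\sum_{i\le M}\big(z_i(\QQ v)_i-v_i(\QQ^Tz)_i\big)=\sum_{i\le M<l\le i+p}\alpha_{l-i}(z_iv_l+z_lv_i).
\end{equation}
The second expression shows that $\mathcal B_M$ depends only on the tails of $z$ and $v$. Let $z_i=\kappa^i$ and $v_i=\tilde\kappa^i$, where $\kappa$ and $\tilde\kappa$ are zeros of $\sigma$. Then the first expression is independent of $M$, while the second is proportional to $(\kappa\tilde\kappa)^M$. Hence
\begin{equation}\label{orth}
\mathcal B_M(\kappa^i,\tilde\kappa^i)=0\ \text{ if }\kappa\tilde\kappa\ne1,\qquad\mathcal B_M(\kappa^i,\kappa^{-i})=\sum_ll\alpha_l(\kappa^l+\kappa^{-l})=\kappa\sigma'(\kappa).
\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
Choose $\vartheta>1$ so that $\pm1$ are the only zeros of $\sigma$ with $\vartheta^{-1}\le|\kappa|\le\vartheta$. Let $Y$ be the space of real sequences with $\sum\vartheta^{2i}v_i^2<\infty$, and let $Y_1=Y+\mathrm{span}\{1,(-1)^i\}$. After conjugation by the weight, $\DD:Y\to Y$ is a finite rank perturbation of a Toeplitz operator whose symbol has no zeros. It is therefore a Fredholm operator, and $\DD Y_1$ is a closed subspace of $Y$.

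Suppose that $\DD Y_1\ne Y$. Then there is a $z\ne0$ with $\sum\vartheta^{-2i}z_i^2<\infty$ and $z^T\QQ v=0$ for all $v\in Y_1$. Finitely supported $v$ give $\QQ^Tz=0$. The tail of $z$ thus solves the interior recurrence, and equals $\beta_++\beta_-(-1)^i$ plus exponentially decaying terms. For $v_i=(\pm1)^i$, \eqref{flux} and \eqref{orth} give
\[
0=\lim_{M\to\infty}\mathcal B_M(z,v)=\pm\beta_\pm\sigma'(\pm1).
\]
Hence $z$ is square summable. Now $0=z^T\QQ^Tz=-z_0^2/2$, and so $\QQ z=-z_0\mathbf e_0=0$. This contradicts Assumption \ref{A2}. It follows that $c=\DD\varphi$ for some $\varphi\in Y_1$, and subtracting a constant gives $\varphi_0=0$.

For the last statement we use the theorem of Hicken and Zingg \cite{HZ} that the weights $h\omega_i$ integrate smooth functions on $[0,1]$ with the error $\mathcal O(h^{2p})$. Let $V$ be smooth and vanish near $x=1$. By the SBP property $\sum h\omega_i(DV)_i=\int_0^1V'dx$, so that
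\[
\sum_ih\omega_i\big((DV)_i-V'(ih)\big)=\mathcal O(h^{2p}).
\]
For $p\ge2$ the left--hand side is $h^{p+1}V^{(p+1)}(0)\sum\omega_ic_i+\mathcal O(h^{p+2})$, and $2p>p+1$. Thus $\sum\omega_ic_i=0$.
\end{proof}

\section{Proof of Lemma \ref{L4}}\label{AppB}
\begin{proof}
Let $z$ be a square summable, possibly complex, solution of $\DD z=0$. From $z^T\QQ z=-z_0^2/2$ we get $z_0=0$, and hence $\QQ^Tz=0$. The rows $i\ge2p$ show that $(z_i)_{i\ge p}$ is a decaying solution of the interior recurrence. Since $\DD$ is exact for polynomials of degree $p$, the identities $z^T\QQ(i^{j+1})=0$ give
\[
\sum_i\omega_iz_i\,i^j=0,\qquad j=0,\dots,p-1 .
\]
If $z_i=0$ for $i\ge p$, these equations form a Vandermonde system and give $z=0$. It therefore suffices to show that the tail vanishes. For $p=1$ the recurrence has no nonzero decaying solution.

For $p=2,3,4$, the polynomial $\Pi_p$ is proportional to the polynomial in the second column below.
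\begin{center}
\begin{tabular}{ccccc}
\hline
$p$&Polynomial&Value at $4$&Prime $\varpi$&Factorization modulo $\varpi$\\
\hline
2&$\xi+6$&10&5&$\xi-4$\\
3&$\xi^2+5\xi+30$&66&11&$(\xi-4)(\xi-2)$\\
4&$3\xi^3+14\xi^2+70\xi+420$&1116&31&$(\xi-4)(3\xi^2+26\xi+174)$\\
\hline
\end{tabular}
\end{center}
The polynomials are irreducible over $\mathbb Q$, the last two by Eisenstein's criterion at 5 and 7. In each case $\varpi$ divides the value at 4 exactly once, and divides neither the leading nor the constant coefficient. The roots modulo $\varpi$ are simple. In the last case this follows because, modulo 31, the quadratic factor has the discriminant 14 and takes the value 16 at $\xi=4$.

Let $\xi_1,\dots,\xi_{p-1}$ be the roots and $\mathbb L\subset\mathbb C$ the splitting field. The prime $\varpi$ is unramified in $\mathbb L$. At a prime of $\mathbb L$ above $\varpi$, exactly one of the numbers $\xi_\nu(\xi_\nu-4)$ therefore has valuation one, and the others have valuation zero. The Galois group is transitive, so every $\nu$ occurs for some such prime. These numbers are thus multiplicatively independent modulo squares in $\mathbb L$.

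The zeros of $\sigma$ other than $\pm1$ are simple and are given by
\[
\kappa_\nu^{\pm1}=1-\tfrac12\xi_\nu\pm\tfrac12\sqrt{\xi_\nu(\xi_\nu-4)},
\]
where the square root is chosen so that $|\kappa_\nu|<1$. By Kummer theory, for each $\nu$ the field $\mathbb L'=\mathbb L(\kappa_1,\dots,\kappa_{p-1})$ has an automorphism $\iota_\nu$ that inverts $\kappa_\nu$ and fixes the other $\kappa_\mu$.

We have $z_i=\sum_\nu\beta_\nu\kappa_\nu^i$ for $i\ge p$. The equation $\DD z=0$ is a finite linear system over $\mathbb L'$ for $z_0,\dots,z_{p-1}$ and the $\beta_\nu$. Its solution space has a basis with entries in $\mathbb L'$, so we may assume that $z$ is such a basis element. Since $\DD$ is rational, the sequence $v=\iota_\nu(z)$ also solves $\DD v=0$. By \eqref{flux} and \eqref{orth},
\[
0=\mathcal B_M(z,v)=\beta_\nu\,\iota_\nu(\beta_\nu)\,\kappa_\nu\sigma'(\kappa_\nu).
\]
Hence $\beta_\nu=0$ for every $\nu$.
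\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BC} B. Boutin and J.-F. Coulombel, Stability of finite difference schemes for hyperbolic initial boundary value problems: numerical boundary layers, arXiv:1502.02634.
\bibitem{CGA} M. H. Carpenter, D. Gottlieb and S. Abarbanel, Time-stable boundary conditions for finite-difference schemes solving hyperbolic systems: methodology and application to high-order compact schemes, \emph{J. Comput. Phys.} 111 (1994).
\bibitem{Ch} P. Chandrashekar, Kinetic energy preserving and entropy stable finite volume schemes for compressible Euler and Navier--Stokes equations, \emph{Commun. Comput. Phys.} 14 (2013).
\bibitem{FC} T. C. Fisher and M. H. Carpenter, High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains, \emph{J. Comput. Phys.} 252 (2013).
\bibitem{Fo} B. Fornberg, \emph{A Practical Guide to Pseudospectral Methods}, Cambridge University Press, 1996.
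\bibitem{G75} B. Gustafsson, The convergence rate for difference approximations to mixed initial boundary value problems, \emph{Math. Comp.} 29 (1975).
\bibitem{G81} B. Gustafsson, The convergence rate for difference approximations to general mixed initial boundary value problems, \emph{SIAM J. Numer. Anal.} 18 (1981).
\bibitem{HZ} J. E. Hicken and D. W. Zingg, Summation-by-parts operators and high-order quadrature, \emph{J. Comput. Appl. Math.} 237 (2013).
\bibitem{HV} W. Hundsdorfer and J. G. Verwer, \emph{Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations}, Springer, 2003.
\bibitem{Ja} A. Jameson, Formulation of kinetic energy preserving conservative schemes for gas dynamics and direct numerical simulation of one-dimensional viscous compressible flow in a shock tube using entropy and kinetic energy preserving schemes, \emph{J. Sci. Comput.} 34 (2008).
\bibitem{JW} Y. Jiang and S. Wang, Upwind summation-by-parts finite differences: error estimates and WENO methodology, arXiv:2312.11452.
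\bibitem{KS} H.-O. Kreiss and G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in \emph{Mathematical Aspects of Finite Elements in Partial Differential Equations}, Academic Press, 1974.
\bibitem{Mi} D. Michelson, Convergence theorem for difference approximations of hyperbolic quasi-linear initial-boundary value problems, \emph{Math. Comp.} 49 (1987).
\bibitem{Miz} S. Mizohata, Solutions nulles et solutions non analytiques, \emph{J. Math. Kyoto Univ.} 1 (1962).
\bibitem{OP} O. O'Reilly and N. A. Petersson, Energy conservative SBP discretizations of the acoustic wave equation in covariant form on staggered curvilinear grids, arXiv:1907.01105.
\bibitem{Ra} H. Ranocha, Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws, arXiv:2607.27049.
\bibitem{Strand} B. Strand, Summation by parts for finite difference approximations for $d/dx$, \emph{J. Comput. Phys.} 110 (1994).
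\bibitem{Strang} G. Strang, Accurate partial difference methods II. Non-linear problems, \emph{Numer. Math.} 6 (1964).
\bibitem{SN19} M. Sv\"ard and J. Nordstr\"om, On the convergence rates of energy-stable finite-difference schemes, \emph{J. Comput. Phys.} 397 (2019), 108819.
\bibitem{SN21} M. Sv\"ard and J. Nordstr\"om, Convergence of energy stable finite-difference schemes with interfaces, \emph{J. Comput. Phys.} 429 (2021), 110020.
\bibitem{WNK} S. Wang, A. Nissen and G. Kreiss, Convergence of finite difference methods for the wave equation in two space dimensions, arXiv:1702.01383.
\bibitem{WDZ} Z. A. Worku, D. C. Del Rey Fern\'andez and D. W. Zingg, Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws, arXiv:2603.18369.
\end{thebibliography}

\end{document}
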